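# The Minimum Rate for Causal Tracking and Control of Vector Gauss–Markov Processes over a Noisy Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder observes an unstable $d$-dimensional Gauss–Markov process and sends 1-bit codewords over a noisy symmetric channel with feedback. A decoder tracks the process in real time. For every drift matrix and every $\rho>0$, we give a single-letter formula for the critical number of channel uses per second above which the $\rho$th moment of the error can be kept bounded. For the mean-square error it equals
$$\max_{1\le k\le d}\frac{2(\lambda_1+\dots+\lambda_k)}{k\,E_0(2/k)},$$
where $\lambda_1\ge\dots\ge\lambda_d$ are the growth rates of the modes and $E_0$ is Gallager's function. For higher moments, the competition between modes creates a constraint that is not implied by the sphere-packing and zero-rate bounds. On binary symmetric channels it is never needed for $\rho\le3$, and it is needed for every $\rho>3$. For $\rho\ge1$, the same formula gives the minimum rate for stabilizing a vector linear plant.

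**Index Terms:** Joint source-channel coding, zero-delay coding, feedback, anytime reliability, data-rate theorem, control.

## I. Introduction

### A. System model and problem setup

A source produces an $\mathbb R^d$-valued process $\{X_t\}_{t\ge0}$. At each time $n/R$, $n=1,2,\dots$, the encoder sends a codeword $U_n\in\{0,1\}$ through a memoryless channel. The output $Y_n$ reaches the decoder and is fed back to the encoder. The decoder forms an estimate $\hat X_t$ from the outputs received so far. We ask how large the rate $R$, in channel uses per second, must be to achieve
$$\sup_{t\ge0}\mathbb E\|X_t-\hat X_t\|^\rho<\infty. \tag{1}$$
The transmission times are fixed, because exact, freely chosen time stamps would form a noiseless side channel.

### B. The class of processes and channels

We make three assumptions.

- **(i)** The source satisfies $dX_t=AX_t\,dt+B\,dW_t$, where $W$ is a vector Wiener process and $A,B$ are real matrices. The initial state $X_0$ is a nondegenerate Gaussian vector independent of $W$.
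- **(ii)** Write $\lambda_1\ge\dots\ge\lambda_d\ge0$ for the real parts of the eigenvalues of $A$, with multiplicity and with negative values replaced by zero. Then $\lambda_1>0$.
- **(iii)** The channel has a finite output alphabet and strictly positive output laws $P_0\ne P_1$. It is symmetric: $P_1(y)=P_0(\bar y)$ for some involution $y\mapsto\bar y$.

Complex eigenvalues and Jordan blocks are allowed. The basic example of (iii) is the binary symmetric channel (BSC).

### C. Context

Guo and Kostina [1] showed that a 1-bit sign-of-innovation code is optimal for a class of scalar Markov processes over a noiseless channel. They left causal coding over a digital-input noisy channel as an open direction. For an unstable source, the first question is when the distortion can be bounded at all.

Over a noiseless channel, the threshold is $\sum_i\lambda_i$ nats per second [2], [3]. Sahai and Mitter [4] showed that Shannon capacity does not give the threshold over a noisy channel. They reduced the vector problem to an operationally defined *anytime rate region* for parallel bit streams with different reliabilities [5]. That reduction does not evaluate the region.

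For one stream, Sahai [6] proved the uncertainty-focusing bound and attained it on erasure channels and on channels with positive zero-error capacity. For error-free links with random rates, Minero et al. [7] found the scalar mean-square threshold. For vector plants they gave necessary conditions indexed by sets of modes, and sufficient conditions that do not match them in general. Sufficient conditions over the BSC appear in [8]–[10], and linear codes for Gaussian channels are studied in [11].

For block codes with feedback, the zero-rate exponent of the BSC goes back to Berlekamp [12]; see also [13], [14]. A recent preprint characterizes the fixed-length feedback reliability of general finite channels [15]. These results concern one message with one deadline.

### D. Contribution

We determine the minimum rate for every source and channel satisfying (i)–(iii) and every moment (Theorem 2). For the mean-square error, the answer is a finite family of sphere-packing conditions, one for each group of fastest modes (Theorem 3).

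One might expect these conditions, together with Berlekamp's zero-rate bound, to settle all moments. They do not (Theorem 4). The channel uses that carry fresh data about the slow modes must also confirm old decisions about the fastest mode. Our converse and our code agree on the cost of doing both.

The code combines known ingredients: backtracking on a tree [16], priority to the largest backlog [17], and zooming quantization [2], [3]. Potentials built from powers of likelihoods go back to Zigangirov [13]. Protecting one special hypothesis while sending data is related to the red-alert problem [18], and the Hölder step in the converse follows Arıkan [19]. The main technical device is a penalized entropy potential (Lemma 3) that handles data transmission and confirmation together without loss in the exponent.

### E. Paper organization

Section II treats parallel symbol streams. Section III gives the minimum tracking rate, and Section IV applies it to control. The longer proofs are in the appendices.

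### F. Notation

Logarithms are natural, and $y^n=(y_1,\dots,y_n)$. For a nonnegative vector $\ell$, we write $|\ell|=\sum_i\ell_i$, and $\ell_{-i}$ for $\ell$ with entry $i$ removed. The letter $C$ denotes a finite constant that does not depend on time and may change between lines.

## II. Causal multi-stream coding

### A. The rate functional

Define the Chernoff function and the power mean
$$\mu(s)=-\ln\sum_yP_0(y)^sP_1(y)^{1-s},\qquad \bar P_{\beta,\theta}=\big(\theta P_0^\beta+(1-\theta)P_1^\beta\big)^{1/\beta}.$$
The function $\mu$ is strictly concave, symmetric about $1/2$, and zero at $0$ and $1$. For the BSC, $\mu(2/3)$ is Berlekamp's exponent. Gallager's function
$$E_0(r)=-\ln\sum_y\bar P_{1/(1+r),\,1/2}(y)$$
is concave and increasing [20]. For $0\le s<1$ and $r\ge0$, let
$$G(s,r)=-\ln\min_{0\le\theta\le1}\sum_yP_0(y)^s\,\bar P_{\beta,\theta}(y)^{1-s},\qquad\beta=\frac{1-s}{1-s+r}. \tag{2}$$

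**Lemma 1.** *The function $G$ is continuous and has the following properties.*

*(a) $G(s,r)\ge G(s,0)=\mu(s)$, and $G(0,r)=E_0(r)$.*

*(b) For $(s,r)\ne(0,0)$, the minimizer in (2) is unique and continuous in $(s,r)$.*

*(c) Let $0\le s'\le s\le1/2$ and $\beta=(1-s)/(1-s+r)$. For every $\theta$ and every mixture $P$ of $P_0$ and $P_1$,*
$$\sum_yP(y)^{s'}\bar P_{\beta,\theta}(y)^{1-s'}\ge e^{-G(s,r)}.$$

*Proof.* Appendix A. ∎

For real $u\in[1,d]$, let $\bar\lambda(u)$ be the maximum of $\sum_i\nu_i\lambda_i$ over probability vectors $\nu$ with all $\nu_i\le1/u$. For an integer $k$, this is $\bar\lambda(k)=(\lambda_1+\dots+\lambda_k)/k$. The rate functional is
$$F_\rho(\lambda)=\inf_{2/3\le\sigma<1}\ \max_{\substack{0\le\pi\le1\\1\le u\le d}}\ \frac{\rho\,[\pi\lambda_1+(1-\pi)\bar\lambda(u)]}{G\big(\pi\sigma,\ (1-\pi)\rho/u\big)}. \tag{3}$$

### B. Causal streaming codes

In this subsection, time is measured in channel uses.

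**Definition 1** ($(M,\lambda)$ streaming code). There are $d$ streams of symbols $S_{i,1},S_{i,2},\ldots\in\{1,\dots,M\}$, independent of the channel noise. Symbol $S_{i,k}$ is revealed to the encoder at time $k\ln M/\lambda_i$. The input $U_n$ is a function of $Y^{n-1}$ and the symbols revealed by time $n$. From $Y^n$, the decoder forms an estimate $\hat S_i^k(n)$ of each prefix $S_i^k$.

**Theorem 1.** *Let $\lambda_1\ge\dots\ge\lambda_d>0$ satisfy $F_\rho(\lambda)<1$. For every sufficiently large $M$ and every joint law of the symbols, there is an $(M,\lambda)$ streaming code with*
$$\mathbb P[\hat S_i^k(n)\ne S_i^k]\le Ce^{-\rho(\lambda_in-k\ln M)}\quad\text{for all } i,k,n. \tag{4}$$

*Proof.* Appendix B. ∎

Thus stream $i$ has rate $\lambda_i$, and its error probability decays in the delay with exponent $\rho\lambda_i$.

## III. Causal rate-constrained tracking

### A. Causal tracking codes

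**Definition 2.** In a *rate-$R$ causal code*, $U_n$ is a function of $\{X_t\}_{t\le n/R}$ and $Y^{n-1}$, and $\hat X_t$ is a function of $Y^{\lfloor Rt\rfloor}$. The *minimum rate* $R_\rho$ is the infimum of the rates of causal codes that satisfy (1).

### B. The minimum rate

**Theorem 2.** *Under (i)–(iii), for every $\rho>0$,*
$$R_\rho=F_\rho(\lambda).$$

*Proof.* Appendix C. ∎

The endpoints $\pi=0$ and $\pi=1$ in (3) give
$$R_\rho\ge\max\left\{F^\circ_\rho(\lambda),\ \frac{\rho\lambda_1}{\mu(2/3)}\right\},\qquad F^\circ_\rho(\lambda)=\max_{1\le k\le d}\frac{\rho(\lambda_1+\dots+\lambda_k)}{k\,E_0(\rho/k)}. \tag{5}$$
Informally, the first term covers stretches of noise in which the $k$ fastest modes fall behind together. The second covers the survival of an old wrong decision. Intermediate values of $\pi$ cover both dangers at once.

### C. Mean-square error and higher moments

**Theorem 3.** *If $\rho\le2$, or if the channel is a BSC and $\rho\le3$, then $R_\rho=F^\circ_\rho(\lambda)$.*

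*Proof.* Appendix D. ∎

For example, take $d=2$ and a BSC with crossover probability $0.1$. Then
$$R_2\approx\max\{6.37\,\lambda_1,\ 4.48\,(\lambda_1+\lambda_2)\},$$
whereas Shannon capacity alone would suggest $2.72\,(\lambda_1+\lambda_2)$.

The bound $\rho\le3$ cannot be improved.

**Theorem 4.** *For every $\rho>3$, there are a BSC and a diagonal matrix $A$ for which the inequality in (5) is strict.*

*Proof.* Appendix E. ∎

## IV. Rate-constrained control

Consider the plant
$$d\tilde X_t=(A\tilde X_t+B'L_t)\,dt+B\,dW_t,\qquad\tilde X_0=X_0,$$
with $(A,B')$ stabilizable. The encoder observes the plant and the past channel outputs. The controller computes $L_t$ from the channel outputs.

**Proposition 1.** *For $\rho\ge1$, the infimum of the rates at which $\sup_t\mathbb E\|\tilde X_t\|^\rho<\infty$ is achievable equals $F_\rho(\lambda)$.*

*Proof.* Write $\tilde X_t=X_t+Z_t$, where $Z_t=\int_0^te^{A(t-s)}B'L_s\,ds$ is known at both ends. If the plant has a bounded $\rho$th moment, then $\hat X_t=-Z_t$ satisfies (1).

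Conversely, take a code satisfying (1). Replacing $\hat X_t$ by the conditional mean at most doubles the $L^\rho$ norm of the error. Choose $K$ with $A+B'K$ stable and apply $L_t=K(\hat X_t+Z_t)$. Then
$$d\tilde X_t=(A+B'K)\tilde X_t\,dt+B'K(\hat X_t-X_t)\,dt+B\,dW_t,$$
and Minkowski's inequality bounds the $\rho$th moment. Theorem 2 completes the proof. ∎

## V. Conclusion and discussion

Formula (3) is a data-rate theorem for vector linear systems over the noisy channels in (iii). It depends on the source only through the real parts of the eigenvalues. For the mean-square error it reduces to $d$ explicit inequalities.

We have not determined the smallest achievable distortion above the threshold, nor whether (1) is achievable at $R=R_\rho$. The proofs use binary inputs and channel symmetry, and they do not settle the vector problem for other channels.

## Appendix A: Proof of Lemma 1

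The sum in (2) equals $\sum_yP_0^s(\theta P_0^\beta+(1-\theta)P_1^\beta)^{1-s+r}$, which is jointly continuous in $(s,r,\theta)$. It equals $e^{-\mu(s)}$ at $\theta=0$ and $1$ at $\theta=1$.

If $r>s$, the sum is strictly convex in $\theta$. For $s=0$, symmetry then places the minimum at $1/2$. If $r\le s$, the sum is concave, so $\theta=0$ is a minimizer, and it is the only one when $s>0$. A unique minimizer of a continuous function over a compact set is continuous in the parameters. This proves (a) and (b).

In (c), concavity in $P$ and symmetry let us take $P=P_0$. Put $t=s'+(1-s')\theta$. If $t\ge s$, let $\theta'=(t-s)/(1-s)$. Then
$$\bar P_{\beta,\theta}^{\,\beta}=\frac{s-s'}{1-s'}P_0^\beta+\frac{1-s}{1-s'}\bar P_{\beta,\theta'}^{\,\beta},$$
and the AM–GM inequality gives $P_0^{s'}\bar P_{\beta,\theta}^{1-s'}\ge P_0^s\bar P_{\beta,\theta'}^{1-s}$. If $t<s$, use $\bar P_{\beta,\theta}\ge P_0^\theta P_1^{1-\theta}$. The sum is then at least $e^{-\mu(t)}\ge e^{-\mu(s)}\ge e^{-G(s,r)}$. ∎

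## Appendix B: Proof of Theorem 1

### A. Tools

Fix $\sigma\in[2/3,1)$ for which the maximum in (3) is below $1$. Put
$$r(u)=\rho/u-\varepsilon,\qquad\chi(u)=\rho\bar\lambda(u)+2\varepsilon .$$
By compactness, we can fix $\varepsilon\in(0,\rho/d)$ such that, for all $\pi$ and $u$,
$$\pi\chi(1)+(1-\pi)\chi(u)+6\varepsilon\le G\big(\pi\sigma,(1-\pi)r(u)\big). \tag{6}$$

Let $r=r(u)$ and $\alpha=1/(1+r)$. For a positive vector $\ell=(\ell_1,\ell_2,\dots)$ with at most $M$ entries, put $\|\ell\|_u=(\sum_i\ell_i^\alpha)^{1/\alpha}$. The empty vector has $\|\ell\|_u=0$. We have $|\ell|\le\|\ell\|_u\le M^r|\ell|$ and
$$\ln\|\ell\|_u=\max_w\sum_iw_i\big(\ln\ell_i-(1+r)\ln w_i\big), \tag{7}$$
where the maximum is over probability vectors and is attained at $w_i\propto\ell_i^\alpha$.

Call $(w,g)$ *feasible* if $w=(w_0,w_1,\dots)$ is a probability vector and
$$0\le g_i\le w_i\le\tfrac12\quad(i\ge1),\qquad|g|=\sum_{i\ge1}g_i=1-w_0/\sigma .$$
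The feasible set is compact and convex, and $w_0\le\sigma$ on it. Put $\kappa_i=g_i/w_i$, with $0/0=0$, and $m_j=\sum_{i\ge1}w_i\kappa_i^j$. Each $m_j$ is a sum of perspectives of a convex function, so it is convex in $(w,g)$. Hence
$$\Pi=\sum_{i\ge0}w_i^2+m_2+\sum_{j=0}^Nm_j^2$$
is convex, and $0\le\Pi\le N+3$. For $b>0$, define
$$\ln\Psi_u(b,\ell)=\max_{(w,g)}\Big\{w_0\ln b+\sum_{i\ge1}\Big(w_i\ln\frac{\ell_i}{w_i}-r\,g_i\ln g_i\Big)-K\Pi\Big\}. \tag{8}$$
The constants $N$ and $K$ are chosen in Lemma 3. The function $\Psi_u$ is nondecreasing and homogeneous of degree one in $(b,\ell)$. In the code, $\ell$ lists the likelihoods of the values of the current symbol, and $b$ measures doubt about earlier symbols.

**Lemma 2.** *There is $C_0\ge1$, depending only on $\rho,N,K$, such that*
$$C_0^{-1}b^\sigma|\ell|^{1-\sigma}\le\Psi_u(b,\ell)\le C_0\max\{\|\ell\|_u,\ b^\sigma|\ell|^{1-\sigma}\}. \tag{9}$$
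*If $0<\delta\le1$ and $b+\|\ell_{-i}\|_u\ge\delta\ell_i$ for all $i$, then*
$$\Psi_u(b,\ell)\ge C_0^{-1}\sqrt\delta\,|\ell|. \tag{10}$$

*Proof.* For the lower bound in (9), take $g=0$, $w_0=\sigma$ and $w_i=(1-\sigma)\ell_i/|\ell|$.

For the upper bound, let $h_i=w_i-g_i$ and use $-w_i\ln w_i\le-g_i\ln g_i-h_i\ln h_i$. By (7) and its version with $r=0$, the objective in (8) is at most
$$w_0\ln b+|h|\ln|\ell|+|g|\ln\|\ell\|_u+2+\rho .$$
Since $w_0=\sigma(1-|g|)$ and $|h|=(1-\sigma)(1-|g|)$, the bound follows.

For (10), let $\ell_1$ be the largest entry. If $\ell_1^\alpha\le\frac12\sum_i\ell_i^\alpha$, take $w_0=0$ and $g_i=w_i\propto\ell_i^\alpha$. Otherwise $\ell_1\ge2^{-1-\rho}|\ell|$, and one of $b$ and $\|\ell_{-1}\|_u$ is at least $\delta\ell_1/2$. In the first case, take $w_0=w_1=\frac12$ and $g_1=1-1/(2\sigma)$. In the second, take $w_0=0$, $g_i=w_i$, $w_1=\frac12$, and $w_i\propto\ell_i^\alpha$ for $i\ge2$. Either way, the objective is at least $\frac12\ln(\delta\ell_1^2/2)-K(N+3)$. ∎

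### B. A technical lemma

**Lemma 3.** *There are $N$ and $K$, independent of $M$, with the following property. For all $u,b,\ell$, there are inputs $x_0,x_1,\ldots\in\{0,1\}$ such that*
$$\sum_y\Psi_u\Big(e^{(\chi(1)-\chi(u))/\sigma}P_{x_0}(y)\,b,\ \big(P_{x_i}(y)\ell_i\big)_{i\ge1}\Big)\le e^{-\chi(u)-2\varepsilon}\,\Psi_u(b,\ell). \tag{11}$$

*Proof.* We choose a threshold $\eta>0$ and the degree $N$ first, and $K$ last. In this proof, $C$ may depend on $\eta$ and $N$ but not on $K,M,u,b,\ell$.

Let $(w,g)$ attain (8). Some feasible point has all $g_i>0$, every term of the objective is concave, and $-g\ln g$ has infinite slope at zero. So all $g_i>0$, and the objective is differentiable at $(w,g)$.

For another feasible point $(w',g')$, put
$$\Delta^2=\sum_{i\ge0}(w_i'-w_i)^2+\sum_{i\ge1}w_i'(\kappa_i'-\kappa_i)^2+\sum_{j=0}^N(m_j'-m_j)^2 .$$
The function $\Pi$ exceeds its tangent plane at $(w,g)$ by at least $\Delta^2$. For its first two terms the excess is exactly as displayed. For $m_j^2$, use that $m_j$ is convex and nonnegative.

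Let $D(a'\|a)=a'\ln(a'/a)-a'+a\ge0$, and put
$$v_0=\ln P_{x_0}(y)+\frac{\chi(1)-\chi(u)}{\sigma},\qquad v_i=\ln P_{x_i}(y)\quad(i\ge1).$$
Let $I(y)$ be the logarithm of the $y$th summand in (11), minus $\ln\Psi_u(b,\ell)$. First-order optimality of $(w,g)$ gives
$$I(y)\le\max_{(w',g')}\Big\{\sum_{i\ge0}w_i'v_i-\sum_{i\ge1}\big[D(w_i'\|w_i)+rD(g_i'\|g_i)\big]-K\Delta^2\Big\}. \tag{12}$$

Let $\mathcal L=\{i\ge1:w_i\le\eta\}$, with total weight $w_{\mathcal L}$. At most $1+1/\eta$ indices lie outside $\mathcal L$. By the Cauchy–Schwarz inequality,
$$\sum_{i\notin\mathcal L}|w_i'-w_i|\le C\Delta,\qquad\sum_{i\ge1}w_i'|\kappa_i'-\kappa_i|\le\Delta. \tag{13}$$
Together with $|m_j'-m_j|\le\Delta$, these imply
$$\Big|\sum_{i\in\mathcal L}(w_i'-w_i)\kappa_i^j\Big|\le C\Delta,\qquad0\le j\le N. \tag{14}$$

*Case 1: $w_{\mathcal L}\le\sigma$.* Treat $\mathcal L$ as one block and every other index as its own block. Each block has weight at most $\sigma$. Some union of blocks has weight $t\in[1/3,\sigma]$: take a block of weight at least $1/3$ if there is one, and otherwise add blocks until the total reaches $1/3$. Give this union input $0$ and the rest input $1$.

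The total weight of $\mathcal L$ changes by at most $C\Delta$, by (13). Hence (12) gives
$$I(y)\le\sum_iw_iv_i+\max_{\Delta\ge0}(C\Delta-K\Delta^2)\le\sum_iw_iv_i+\varepsilon$$
for large $K$. Since $w_0\le\sigma$,
$$\sum_ye^{I(y)}\le e^{\varepsilon+\chi(1)-\chi(u)-\mu(t)}.$$
By (6) at $\pi=1$, we have $\mu(t)\ge\mu(\sigma)\ge\chi(1)+6\varepsilon$. This proves (11).

*Case 2: $w_{\mathcal L}>\sigma$.* Give input $0$ to every index outside $\mathcal L$. Choose $\tau\in[0,1]$ such that the numbers $k_i=\tau\kappa_i$ satisfy
$$\frac\sigma{1-\sigma}\sum_{i\in\mathcal L}w_i(1-k_i)=1-w_{\mathcal L}. \tag{15}$$
This is possible because the left side exceeds $1$ at $\tau=0$ and is at most $w_0\le1-w_{\mathcal L}$ at $\tau=1$.

For $k\in[0,1]$, put $\pi(k)=(1-k)/(1-k\sigma)$ and $s(k)=\sigma\pi(k)$. Then
$$\frac{s}{1-s}=\frac{\sigma(1-k)}{1-\sigma},\qquad\beta(k):=\frac{1-s}{1-s+(1-\pi)r}=\frac1{1+rk}. \tag{16}$$
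Let $\theta(k)$ attain $G(s,(1-\pi)r)$, and let $f_y(k)=\ln\bar P_{\beta(k),\theta(k)}(y)$. By Lemma 1(b), $f_y$ is jointly continuous in $(k,u)$. Choose $N$ so that its Bernstein polynomial of degree $N$ is within $\varepsilon$ of it for all $y,u$. The coefficients are uniformly bounded, so (14) gives
$$\sum_{\mathcal L}w_i'f_y(k_i)\le\sum_{\mathcal L}w_if_y(k_i)+2\varepsilon+C\Delta. \tag{17}$$

For $i\in\mathcal L$, draw $x_i$ independently with $\mathbb P[x_i=0]=\theta(k_i)$. Put $t_i=\beta(k_i)(v_i-f_y(k_i))$. Then $\mathbb Ee^{t_i}=1$, and $|t_i|$ is bounded by a constant of the channel. Therefore
$$\sum_{\mathcal L}w_i(1+rk_i)(e^{t_i}-1)$$
has mean zero and variance $O(\eta)$. For small $\eta$, some realization of the inputs makes this sum at most $\varepsilon$ for every $y$. Fix that realization.

Now use $D(a'\|a)\ge a't-a(e^t-1)$, the bound $\tau\le1$, and (13):
$$\begin{aligned}\sum_{i\ge1}\big[D(w_i'\|w_i)+rD(g_i'\|g_i)\big]&\ge\sum_{\mathcal L}w_i'(1+r\tau\kappa_i')t_i-\varepsilon\\&\ge\sum_{\mathcal L}w_i'\big(v_i-f_y(k_i)\big)-C\Delta-\varepsilon .\end{aligned}$$
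Insert this, (13) and (17) into (12). Since $v_i\le v_0$ outside $\mathcal L$, for large $K$ we obtain
$$\begin{aligned}I(y)-4\varepsilon&\le(1-w_{\mathcal L})v_0+\sum_{\mathcal L}w_if_y(k_i)\\&=\sum_{\mathcal L}\frac{w_i}{1-s(k_i)}\Big[s(k_i)v_0+(1-s(k_i))f_y(k_i)\Big].\end{aligned}$$
The equality follows from (15) and (16), which also show that the coefficients $w_i/(1-s(k_i))$ sum to one. By (2) and (6), each bracket satisfies
$$\sum_ye^{[\,\cdots]}=e^{\pi(\chi(1)-\chi(u))-G(\pi\sigma,(1-\pi)r)}\le e^{-\chi(u)-6\varepsilon},\qquad\pi=\pi(k_i).$$
Convexity of the exponential gives (11). ∎

### C. The code

Choose the remaining constants in this order:

1. $L=2e^{2\chi(1)}\max_yP_0(y)/P_1(y)$ and $\Gamma=2^{1+\rho}C_0^2L$.
2. $\delta\in(0,1/L]$ with $C_0^2\Gamma\sqrt L\,\delta^{\sigma-1/2}\le1$.
3. Any $M$ with $M^{\varepsilon/2}\ge C_0^2\sqrt{L/\delta}$, and $n^*=\rho\ln M/\varepsilon$.
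4. A sufficiently large $T$. Below, $o(1)$ denotes a term that vanishes as $T\to\infty$, uniformly over states and times.

Let $\phi(q)=T\ln\sum_{i=1}^de^{q_i/T}\ge\max_iq_i$. Its gradient is a probability vector and is $O(1/T)$-Lipschitz. Given $y^n$, write $\ell(\mathcal A)=\mathbb P[\mathcal A,Y^n=y^n]$ for an event $\mathcal A$ determined by the symbols.

*The stack.* Both ends keep a stack of nodes $0,\dots,H$ and a number $z_0>0$, all determined by $y^n$. Node $j$ has a birth time $n_j$ and an event $\mathcal A_j$ that specifies the first $k_{j,i}$ symbols of each stream $i$. Its backlog vector $q_j$ has entries $\lambda_in-k_{j,i}\ln M$.

At birth, a node selects a stream with the largest backlog. If that backlog is at least $\ln M$, the next symbol of the stream has been revealed. The node's *children* are then the events of positive probability obtained by also specifying that symbol. Otherwise the node is *idle*, and its only child is $\mathcal A_j$.

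For $j<H$, the event $\mathcal A_{j+1}$ is a child of node $j$. The event $\mathcal A_0$ is the sure event. Initially $H=0$, $n_0=0$ and $z_0=1$.

*The potential.* Let $\ell^j$ list $\ell(c)$ over the children $c$ of node $j$. Define
$$\frac1{u_j}=\max_i\partial_i\phi(q_j),\qquad p_j=e^{\rho\phi(q_j)+\varepsilon(n-n_j)},\qquad p_{-1}=p_0 .$$
Backlogs and ages do not increase along the stack, so $p_0\ge\dots\ge p_H$. Define recursively
$$b_j=(\Gamma p_{j-1}/p_j)^{1/\sigma}z_j,\qquad z_{j+1}(c)=b_j+\|\ell^j_{-c}\|_{u_j},\qquad z_{j+1}=z_{j+1}(\mathcal A_{j+1}). \tag{18}$$
In particular, $b_j\ge\Gamma z_j$. The potential is $V=p_H\Psi_{u_H}(b_H,\ell^H)$.

*One channel use.* Apply Lemma 3 to $(u_H,b_H,\ell^H)$. The encoder sends $x_c$ if child $c$ of node $H$ is true, and $x_0$ if $\mathcal A_H$ is false. After the output $y$, both ends multiply $z_0$ by $P_{x_0}(y)$, increase $n$, and recompute all quantities. They then perform the first applicable move, if any:

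- **Push.** If $z_{H+1}(c)<\delta\ell(c)$ for a child $c$, add a newborn node with event $c$.
- **Pop.** If $z_H>\ell(\mathcal A_H)$ and $H\ge1$, delete node $H$.
- **Reset.** If $z_0>\ell(\mathcal A_0)$ and $H=0$, set $z_0=\ell(\mathcal A_0)$.

### D. Proof of Theorem 1

We show by induction that before each channel use,
$$z_H\le\ell(\mathcal A_H),\qquad z_{H+1}(c)\ge\delta\ell(c)\ \text{ for every child $c$ of node $H$}. \tag{19}$$
This holds initially. We bound the change in $V$ at the same time.

*Effect of the channel use.* Each $\ln p_j$ grows by an amount between $0$ and $\rho\bar\lambda(u_j)+\varepsilon+o(1)$, which is at most $\chi(u_j)\le\chi(1)$. Each $r(u_j)$ changes by $o(1)$. By (7) and (8), this change of order alters each norm and $\Psi$ by a factor $e^{o(1)}$.

By (18), $\tilde b=p_H^{1/\sigma}b_H$ is a linear combination, with constant positive coefficients, of $p_0^{1/\sigma}z_0$ and the terms $p_j^{1/\sigma}\|\ell^j_{-\mathcal A_{j+1}}\|_{u_j}$ for $j<H$. All events in these terms are disjoint from $\mathcal A_H$. So $\tilde b$ is multiplied by $P_{x_0}(y)$ times a factor between $e^{-o(1)}$ and $e^{\chi(1)/\sigma+o(1)}$.

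Because $w_0\le\sigma$ in (8), $V=p_H\Psi_{u_H}(\tilde b\,p_H^{-1/\sigma},\ell^H)$ is nondecreasing in both $p_H$ and $\tilde b$. Lemma 3 therefore shows that the potential $V'(y)$ before the move satisfies
$$\sum_yV'(y)\le e^{-2\varepsilon+o(1)}V\le e^{-\varepsilon}V. \tag{20}$$
The same estimates show that the ratios in (19) change by a factor of at most $L$. So before the move,
$$z_H\le L\,\ell(\mathcal A_H),\qquad z_{H+1}(c)\ge(\delta/L)\,\ell(c). \tag{21}$$

*Push.* We have $z_{H+1}<\ell(c)$ and $b_{H+1}\ge\Gamma z_{H+1}\ge\delta\ell(c)$, so (19) holds at the new top node. By (10) and (21),
$$V'\ge C_0^{-1}\sqrt{\delta/L}\;p_H\,\ell(c).$$
By (9), the potential after the push is at most
$$C_0\,\ell(c)\max\{p_{H+1}M^{r(u_{H+1})},\ \Gamma p_H\delta^\sigma\}. \tag{22}$$
By the choice of $\delta$ and $M$, this is at most $V'$ whenever
$$p_{H+1}M^{r(u_{H+1})}\le M^{-\varepsilon/2}p_H. \tag{23}$$
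There are three cases.

1. Node $H$ has age at least $n^*$. Then $p_H/p_{H+1}\ge e^{\varepsilon n^*}=M^\rho$, so (23) holds.
2. Node $H$ is younger and not idle. At birth it selected a largest coordinate of $\nabla\phi$. Its backlog vector at birth and the segment from $q_H$ to $q_{H+1}$ lie in a set of diameter at most $\lambda_1n^*+\ln M$ in the maximum norm. Hence $\phi(q_H)-\phi(q_{H+1})\ge(1/u_{H+1}-o(1))\ln M$, and (23) holds.
3. Node $H$ is younger and idle. Its backlogs are at most $\ln M+\lambda_1n^*$, so $p_H\le C$. Then (22) is at most $C\ell(\mathcal A_0)$.

*Pop.* Let $H$ denote the node being deleted. By (21), $z_{H-1}\le z_H/\Gamma\le\ell(\mathcal A_{H-1})$. The child $\mathcal A_H$ has $z_H>\ell(\mathcal A_H)$. Every other child $c$ of node $H-1$ has
$$z_H(c)\ge\ell(\mathcal A_H)\ge z_H/L\ge\delta\ell(c).$$
So (19) holds after the pop. By (9) and (21), $V'\ge\Gamma p_{H-1}z_H/(C_0L)$. Also $b_{H-1}\le z_H$ and $\|\ell^{H-1}\|_{u_{H-1}}\le2^{1+\rho}z_H$. The new potential is thus at most $2^{1+\rho}C_0p_{H-1}z_H\le V'$.

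*Reset or no move.* A reset restores (19) and does not increase the potential. If no move applies, (19) already holds.

Let $\bar V_n$ be the sum of $V$ over $y^n$. Since $\ell(\mathcal A_0)$ sums to one, we have shown that $\bar V_{n+1}\le e^{-\varepsilon}\bar V_n+C$. Hence $\sup_n\bar V_n<\infty$.

*Decoding.* By (18), $\ell(\mathcal A_j^c)\le z_j$, and $p_{j-1}z_j$ is nondecreasing in $j$. Together with (9), (10) and (19), this gives
$$p_{j-1}\ell(\mathcal A_j^c)\le p_{H-1}z_H\le C_0V,\qquad p_H\ell(\mathcal A_0)\le2p_H\ell(\mathcal A_H)\le CV .$$
Read $\hat S_i^k(n)$ from the first node $j$ with $k_{j,i}\ge k$. Then $p_{j-1}\ge e^{\rho(\lambda_in-k\ln M)}$. If there is no such node, guess arbitrarily; in that case $p_H$ satisfies the same lower bound. Either way,
$$\mathbb P[\hat S_i^k(n)\ne S_i^k,\ Y^n=y^n]\le CVe^{-\rho(\lambda_in-k\ln M)}.$$
Summing over $y^n$ proves (4). ∎

## Appendix C: Proof of Theorem 2

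Choose coordinates in which $A$ is block diagonal and the eigenvalues within each block have a common real part. Coordinate $i$ corresponds to $\lambda_i$. We use the maximum norm.

### A. Achievability

Let $R>F_\rho(\lambda)$, and rescale time so that $R=1$. Choose $\epsilon>0$ so that the rates $\lambda_i'=\lambda_i+2\epsilon$ satisfy $F_\rho(\lambda')<1$. Each coordinate will supply one stream to the code of Theorem 1.

Consider one block, and write $X,A,\lambda,\lambda'$ for its state, matrix and rates. We have $\|e^{At}\|\le Ce^{(\lambda+\epsilon)t}$. Put $h=\ln M/\lambda'$ and $a=M/6$. For large $M$, $\|e^{Ah}\|\le a$. Fix $\omega>\rho$ with $\lambda'(1-\rho/\omega)>\lambda+\epsilon$.

*The quantizer.* Start with $\check X_0=0$ and a large scale $\Delta_0$. At time $kh$, let $v=X_{kh}-e^{Ah}\check X_{k-1}$.

- If $\|v\|\le2a\Delta_{k-1}$, quantize each coordinate of $v$ using $M-1$ equal cells. Add the result to $e^{Ah}\check X_{k-1}$ to obtain $\check X_k$, whose error is at most $\Delta_{k-1}/2$. Set $\Delta_k=\max\{\Delta_{k-1}/2,\Delta_0\}$.
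- Otherwise, emit the overflow symbol $M$ on every stream of the block. Set $\check X_k=e^{Ah}\check X_{k-1}$ and $\Delta_k=2a\Delta_{k-1}$.

Let $\xi_k=\max\{1,\|X_{kh}-\check X_k\|/\Delta_k\}$ and $\Upsilon_k=\Delta_k\xi_k^c$, where $c\ge1$ satisfies $2a(2/3)^c\le1/2$. Let $Z=X_{kh}-e^{Ah}X_{(k-1)h}$. This vector is Gaussian and independent of the past, and $\|v\|\le a\Delta_{k-1}\xi_{k-1}+\|Z\|$.

Without overflow, $\Upsilon_k\le\max\{\Upsilon_{k-1}/2,\Delta_0\}$. With overflow and $\|Z\|\le a\Delta_0/2$, we have $\xi_{k-1}>3/2$ and $\xi_k\le\frac23\xi_{k-1}$, so $\Upsilon_k\le\Upsilon_{k-1}/2$. In the remaining case, $\Upsilon_k\le2a(1+\|Z\|)^c\Upsilon_{k-1}$. For large $\Delta_0$, these bounds give
$$\mathbb E\Upsilon_k^\omega\le\vartheta\,\mathbb E\Upsilon_{k-1}^\omega+\Delta_0^\omega\quad\text{with }\vartheta<1.$$
So $\sup_k\mathbb E\|X_{kh}-\check X_k\|^\omega<\infty$, and for $t\ge kh$,
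$$\mathbb E\|X_t-e^{A(t-kh)}\check X_k\|^\omega\le Ce^{\omega(\lambda+\epsilon)(t-kh)}. \tag{24}$$

*The estimate.* Send the $d$ streams using Theorem 1. Let $X'$ be a conditionally independent copy of the source path given $Y^{\lfloor t\rfloor}$. Let $J\le t/h$ be the largest index up to which $X$ and $X'$ generate the same symbols in this block. If two prefixes differ, at least one differs from the decoder's estimate. So (4) gives
$$\mathbb P[J=k]\le Ce^{-\rho\lambda'(t-kh)},$$
which is trivial for $k=\lfloor t/h\rfloor$.

On $\{J=k\}$ the two paths share $\check X_k$, and each path satisfies (24). Hölder's inequality yields
$$\mathbb E\|X_t-X_t'\|^\rho\le C\sum_{k\le t/h}e^{\rho[\lambda+\epsilon-\lambda'(1-\rho/\omega)](t-kh)}\le C.$$
This holds for every block. An estimate minimizing the conditional $\rho$th moment does at least as well as $X_t'$, so (1) holds.

### B. Converse

Suppose a rate-$R$ code satisfies (1), and fix $R'>R''>R$. We show that $F_\rho(\lambda)\le R'$. Put $E=\rho\lambda_1/R'$.

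*Step 1: reduction to the initial state.* By Fubini's theorem, we can fix a path of $W$ for which
$$\sum_nn^{-2}\,\mathbb E\big[\|X_{n/R}-\hat X_{n/R}\|^\rho\,\big|\,W\big]<\infty.$$
The code then becomes a deterministic feedback code for $X_0$. Write $p(y^n|v)$ for the output law when $X_0=v$.

The vector $X_t-e^{At}X_0$ is now known. Subtract it from $\hat X_t$ and apply $e^{-At}$ at $t=n/R$. This gives estimates $\hat v_i(y^n)$ of the coordinates of $X_0$. When $\lambda_i=0$, use $\hat v_i=0$ instead. Let $\mathcal C_j=[2j,2j+1]\times[0,1]^{d-1}$ for $j=0,1,2$. The density of $X_0$ is bounded below on these cubes, so
$$\sum_{y^n}\int_{\mathcal C_j}p(y^n|v)\,|v_i-\hat v_i|^\rho\,dv\le Ce^{-\rho\lambda_in/R''}. \tag{25}$$
Let $Q_j(y^n)=\int_{\mathcal C_j}p(y^n|v)\,dv$. The cubes are separated in the first coordinate, so for $j\ne k$,
$$\sum_{y^n}\min\{Q_j,Q_k\}\le Ce^{-\rho\lambda_1n/R''}. \tag{26}$$

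*Step 2: two hypotheses.* We claim that if $1/2<\sigma<1$ and $\mu(\sigma)\le E$, then
$$\sum_{y^n}\min\{Q_j,Q_k\}^\sigma\max\{Q_j,Q_k\}^{1-\sigma}\le Ce^{-En}. \tag{27}$$
Let $\psi_t(a,b)=\sum_{y^t}\min\{aP_1^{\otimes t},\,bP_0^{\otimes t}\}$. This function is concave and homogeneous in $(a,b)$ and nonincreasing in $t$. For any mixtures $P,P'$ of $P_0$ and $P_1$,
$$\sum_y\psi_t\big(aP(y),bP'(y)\big)\ge\psi_{t+1}(a,b).$$
Indeed, concavity reduces this to $P,P'\in\{P_0,P_1\}$. If they differ, symmetry gives equality. If they agree, the left side is $\psi_t(a,b)$. Iterating and applying (26) at time $n+t$, we get
$$\sum_{y^n}\psi_t(Q_j,Q_k)\le Ce^{-\rho\lambda_1(n+t)/R''}. \tag{28}$$

Now let $b\le a$, and draw outputs independently from $e^{\mu(\sigma)}P_0^\sigma P_1^{1-\sigma}$. The random walk $\Lambda_t=\ln(bP_0^{\otimes t}/aP_1^{\otimes t})$ starts at or below zero, has bounded steps, and has drift $-\mu'(\sigma)>0$. It therefore almost surely comes within one step of zero. Hence
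$$\sum_{t\ge0}e^{t\mu(\sigma)}\psi_t(a,b)\ge b^\sigma a^{1-\sigma}\,\mathbb E\sum_{t\ge0}e^{-|\Lambda_t|}\ge b^\sigma a^{1-\sigma}/C .$$
Multiply (28) by $e^{t\mu(\sigma)}$ and sum over $t$ and over both orders of $j,k$. The series converges because $\mu(\sigma)<\rho\lambda_1/R''$, and (27) follows.

*Step 3: the choice of $\sigma$.* By concavity, any three mixtures of $P_0$ and $P_1$ satisfy $\sum_y(PP'P'')^{1/3}\ge e^{-\mu(2/3)}$. Hence
$$\sum_{y^n}(Q_0Q_1Q_2)^{1/3}\ge e^{-n\mu(2/3)}.$$
The geometric mean of three numbers is at most $(\text{median})^{2/3}(\text{maximum})^{1/3}$. So $E>\mu(2/3)$ would contradict (27) with $\sigma=2/3$. We can therefore fix $\sigma\in[2/3,1)$ with $\mu(\sigma)=E$.

It remains to bound each ratio in (3) by $R'$ for this $\sigma$. If $\pi\ge1/2$, then $\pi\sigma\in[1/3,\sigma]$. The denominator is then at least $\mu(\pi\sigma)\ge E$, and the numerator is at most $\rho\lambda_1$, as required.

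*Step 4: an upper bound when $\pi<1/2$.* Fix $u$, and let $\nu$ attain $\bar\lambda(u)$. Put
$$s=\pi\sigma,\qquad r=(1-\pi)\rho/u,\qquad\gamma=1-s+r,\qquad\beta=(1-s)/\gamma .$$
Define $\zeta_i=|v_i-\hat v_i|+e^{-\lambda_in/R'}$ and
$$\Omega(y^n)=\Big(\int_{\mathcal C_0}p^\beta\,dv\Big)^{1/\beta}\le Q_0(y^n),\qquad\Phi_i(y^n)=\int_{\mathcal C_0}p\,\zeta_i^\rho\,dv .$$
By (25), $\sum_{y^n}\Phi_i\le Ce^{-\rho\lambda_in/R'}$. Apply Hölder's inequality to the factorization
$$p^\beta=p^{\pi(1-\sigma)/\gamma}\ \prod_i(p\,\zeta_i^\rho)^{(1-\pi)\nu_i/\gamma}\ \Big(\prod_i\zeta_i^{-u\nu_i}\Big)^{r/\gamma},$$
whose outer exponents sum to one. Since $u\nu_i\le1$, the last product integrates to at most $(Cn)^d$. Thus
$$\Omega^{1-s}\le(Cn)^{dr}\,Q_0^{\pi(1-\sigma)}\prod_i\Phi_i^{(1-\pi)\nu_i}.$$
Using $\Omega\le Q_0$, Hölder's inequality over $y^n$, and (27), we obtain
$$\sum_{y^n}\min\{\Omega,Q_1\}^s\,\Omega^{1-s}\le\exp\Big(-\frac{n\rho}{R'}\big[\pi\lambda_1+(1-\pi)\bar\lambda(u)\big]+o(n)\Big). \tag{29}$$

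*Step 5: a lower bound.* The summand in (29) equals $\min\{\Omega,\ Q_1^s\Omega^{1-s}\}$, and both quantities start at $1$. Appending an output $y$ multiplies them by
$$f(y)=\bar P_{\beta,\theta}(y)\qquad\text{and}\qquad f'(y)=P(y)^s\bar P_{\beta,\theta}(y)^{1-s},$$
respectively. Here $\theta$ and the mixture $P$ depend on the past outputs. By the minimax theorem and Lemma 1(c),
$$\min_q\max\Big\{\sum_yq\ln\frac qf,\ \sum_yq\ln\frac q{f'}\Big\}=\max_{0\le\tau\le1}\Big(-\ln\sum_yf^{1-\tau}f'^{\,\tau}\Big)\le G(s,r),$$
where $q$ ranges over probability vectors.

Generate each output from a minimizing $q$, and call the resulting law $\tilde Q$. Under $\tilde Q$, each of $\ln(\tilde Q/\Omega)$ and $\ln(\tilde Q/(Q_1^s\Omega^{1-s}))$ is at most $nG(s,r)$ plus a martingale. These martingales have variance $O(n)$, because the alphabet is finite and $f,f'$ are bounded above and away from zero. By Chebyshev's inequality, both logarithms are at most $nG(s,r)+C\sqrt n$ with probability at least $1/2$.

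The left side of (29) is therefore at least $\frac12e^{-nG(s,r)-C\sqrt n}$. Letting $n\to\infty$ shows that the ratio in (3) is at most $R'$. Since $R'>R$ was arbitrary, $F_\rho(\lambda)\le R$. ∎

## Appendix D: Proof of Theorem 3

Let $R=F_\rho^\circ(\lambda)$. The function $u\bar\lambda(u)$ is linear between consecutive integers, and $uE_0(\rho/u)$ is concave. Hence $\rho\bar\lambda(u)\le RE_0(\rho/u)$ for all real $u\in[1,d]$.

Take $\sigma=3/4$ in (3). Let $\rho_0=2$ in general, and $\rho_0=3$ for the BSC. In view of (5), it suffices to show that for $0<r\le\rho_0$,
$$\pi E_0(\rho_0)+(1-\pi)E_0(r)\le G\big(s,(1-\pi)r\big),\qquad s=3\pi/4. \tag{30}$$
Put
$$v=1-\pi,\qquad\alpha=\frac1{1+r},\qquad\gamma=\frac v\alpha+\frac\pi4,\qquad\beta=\frac{1-s}\gamma\ge\alpha,\qquad c=|1-2s| .$$
For each output $y$, let $\xi=\frac12|\ln(P_0/P_1)|$ and
$$h(a)=\frac{\ln\cosh(a\xi)}a=\int_0^\xi\tanh(at)\,dt .$$
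This function is concave and nondecreasing, and $h(0)=0$.

Write $\langle f\rangle=\sum_y\sqrt{P_0P_1}\,e^f$, so that $e^{-E_0(r)}=\langle h(\alpha)\rangle$. Pairing $y$ with $\bar y$ shows that the sum in (2) equals
$$\langle c\,h(c)\rangle\ \text{ at }\theta=0,\qquad\langle s\,h(s)+(1-s)h(\beta)\rangle\ \text{ at }\theta=\tfrac12 .$$
By Hölder's inequality, (30) follows if, for one choice of $\theta$, the sum is $\langle f\rangle$ with
$$f\le\pi h\big(1/(1+\rho_0)\big)+v\,h(\alpha)\quad\text{for all }y. \tag{31}$$

*General channel, $\rho_0=2$.* Let $\bar a=\pi/3+v\alpha\ge1/3$.

If $c^2\le\bar a$, take $\theta=0$. Since $c\,h(a)\ge h(c)\min\{a,c\}$, it suffices that
$$c^2\le\pi\min\{1/3,c\}+v\min\{\alpha,c\}.$$
For $c\le1/2$, the right side is at least $\min\{1/3,c\}\ge c^2$. For $c>1/2$, we have $c=1-2s\le v$. The right side is then at least $vc\ge c^2$ if $\alpha\ge c$, and it equals $\bar a$ if $\alpha<c$.

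If $c^2>\bar a$, then $s<1/4$, and we take $\theta=1/2$. Since $s\le1/3\le\alpha\le\beta$ and $h$ lies above its chord on $[s,\beta]$, it suffices that $s^2+(1-s)\beta\le\bar a$. Direct calculation gives
$$\bar a-s^2-(1-s)\beta=s\Big[\frac19-s+\frac{v(1-\alpha)^2}{3v+s\alpha}\Big].$$
The inequality $c^2>\bar a$ gives $v(1-\alpha)>28s/9-4s^2\ge3sv$. Also $s\alpha\le v$. So the bracket is at least $1/9-s+9s^2/4=(1/3-3s/2)^2\ge0$.

*BSC, $\rho_0=3$.* If $s\ge1/4$, take $\theta=0$. Then $c\,h(c)\le h(c^2)\le h(1/4)\le h(\alpha)$, which gives (31).

If $s<1/4$, note that $\xi$ does not depend on $y$, and choose $\theta$ by $1-2\theta=\tanh(s\xi/\gamma)/\tanh(\beta\xi)$. Both terms of the sum in (2) then equal
$$\sqrt{P_0P_1}\,\Big(\frac{\cosh(\beta\xi)}{\cosh(s\xi/\gamma)}\Big)^\gamma .$$
Convexity of $\ln\cosh$ and concavity of $h$ give
$$\gamma\ln\cosh(\beta\xi)\le v\,h(\alpha)+\tfrac\pi4h(1)\le v\,h(\alpha)+\pi h(1/4),$$
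which proves (31). ∎

## Appendix E: Proof of Theorem 4

Take a BSC with $\frac12|\ln(P_0/P_1)|=\xi$, and let $\xi\to0$. Put $t=1-2\theta$ and expand (2) to second order in $\xi$. Locally uniformly, $2G(s,r)/\xi^2$ tends to
$$g(s,r)=\max_{|t|\le1}\Big\{1-\big(s-(1-s)t\big)^2-\frac{(1-s)^2(1-t^2)}{1-s+r}\Big\}.$$
In particular, $g(0,r)=r/(1+r)$ and $g(s,0)=4s(1-s)$. For $r>s$, maximizing over all real $t$ gives
$$g(s,r)\le1-\frac{(1-s)^2}{1-s+r}+\frac{s^2}{r-s}. \tag{32}$$

Since $\rho>3$, we can fix $a$ with $3/4<a<\min\{8/9,\ \rho/(1+\rho)\}$. Choose $d$ so that $\alpha=d/(d+\rho)$ satisfies $1-\alpha<a-3/4$. Let $A$ be diagonal with
$$\rho\lambda_1=a,\qquad\lambda_2=\dots=\lambda_d,\qquad\rho\bar\lambda(d)=1-\alpha .$$
These conditions give $0<\lambda_2<\lambda_1$.

The sum $\rho(\lambda_1+\dots+\lambda_k)$ is affine in $k$. It is below the concave function $\rho k/(k+\rho)$ at $k=1$ and equal to it at $k=d$. Also $a<g(2/3,0)=8/9$. Hence $\xi^2/2$ times the lower bound in (5) tends to $1$.

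We now bound $\frac{\xi^2}2F_\rho(\lambda)$ from below. For $\sigma\ge3/4$, the choice $\pi=1$ gives at least $\frac{\xi^2}2\,a/\mu(3/4)$, which tends to $4a/3>1$.

For $2/3\le\sigma\le3/4$, take $u=d$. The numerator in (3) is $1-\alpha+\pi(a-1+\alpha)$. By (32), uniformly in $\sigma$,
$$\begin{aligned}g\big(\pi\sigma,(1-\pi)\rho/d\big)&\le1-\alpha+\pi\big[\sigma\alpha(2-\alpha)-\alpha(1-\alpha)\big]+O(\pi^2)\\&\le1-\alpha+\tfrac34\pi+O(\pi^2).\end{aligned}$$
Because $a-1+\alpha>3/4$, a fixed small $\pi>0$ makes the limiting ratio exceed $1$ by a margin independent of $\sigma$. Thus $\liminf_{\xi\to0}\frac{\xi^2}2F_\rho(\lambda)>1$, and (5) is strict for small $\xi$. ∎
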